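\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RP}{\R P}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Cohomology of $\Z/2$-equivariant Grassmannians]
{A short proof of Dugger's theorem on $\Z/2$-equivariant Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

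\maketitle

\tableofcontents

\section{Introduction}

Write $\cU=\R\oplus\R_-\oplus\R\oplus\R_-\oplus\cdots$, where $\Z/2$ acts
trivially on $\R$ and by sign on $\R_-$. The Grassmannian $\Gr_k(\cU)$ is
the classifying space for $\Z/2$-equivariant real vector bundles of rank
$k$. Its $RO(\Z/2)$-graded cohomology, with coefficients in the constant
Mackey functor $\F_2$, was determined by Dugger \cite{D}. In this paper
we derive his theorem from the corresponding non-equivariant statement,
using one long exact sequence and the five lemma.

\medskip

We follow the indexing of \cite{D}. The group $H^{p,q}(X)$ belongs to the
virtual representation $(p-q)\R+q\R_-$, and $p$ and $q$ are called its
\textbf{topological degree} and \textbf{weight}. A single index, as in
$H^p(X)$, means mod $2$ singular cohomology of the underlying space. Set
$\M_2=H^{*,*}(\pt)$ and $P=\Gr_1(\cU)$.

Let $\eta\colon P^k\to\Gr_k(\cU)$ classify the sum of the $k$ tautological
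line bundles. Reordering the summands does not change the isomorphism
class of this bundle, so $\eta\circ s$ is equivariantly homotopic to
$\eta$ for every $s\in\Sigma_k$. Hence $\eta^*$ takes values in the
$\Sigma_k$-invariants of $H^{*,*}(P^k)$. By the K\"unneth formula,
$H^{*,*}(P^k)$ is the $k$-fold tensor power of $H^{*,*}(P)$ over $\M_2$.

\begin{thm}[Dugger]
\label{th:main}
For every $k\geq 1$, the map
\[
\eta^*\colon H^{*,*}(\Gr_k(\cU))\lra
\bigl[H^{*,*}(P)\tens_{\M_2}\cdots\tens_{\M_2}H^{*,*}(P)\bigr]^{\Sigma_k}
\]
is an isomorphism of bigraded rings.
\end{thm}

The additive structure can be read off from this.

\begin{cor}[Dugger]
\label{co:basis}
The $\M_2$-module $H^{*,*}(\Gr_k(\cU))$ is free. It has one basis element
for each sequence $j_1\geq\cdots\geq j_k\geq 0$, and this element has
bidegree $\bigl(\sum j_i,\ \sum\lceil j_i/2\rceil\bigr)$.
\end{cor}

The proof in \cite{D}, which is the only earlier one we know of, goes
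through the spectral sequence of the Schubert cell filtration. It counts
cells in each bidegree by means of a special bijection with partitions,
and it controls the differentials with a refined form of Kronholm's
freeness theorem \cite{K1}. That theorem is itself difficult; its proof
was later corrected and extended to complexes of finite type by Hogle and
May \cite{HM}. The argument below needs no Schubert cells, no counting and
no freeness theorem. Freeness comes out as a consequence.

The idea is to induct on the topological degree, starting \emph{below
zero}. When $p\leq -2$ the group $H^{p,q}(X)$ depends only on the singular
cohomology of the fixed set of $X$. The fixed set of $\Gr_k(\cU)$ is a
disjoint union of products of ordinary Grassmannians, so in these degrees
the theorem follows from the classical calculation of
$H^*(\Gr_m(\R^\infty))$. To pass from $p-1$ to $p$ we use the forgetful
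long exact sequence. Every third term in it is a singular cohomology
group, to which the classical calculation applies again. The one possible
obstacle is that taking $\Sigma_k$-invariants need not preserve exactness.
Here it does, because the sequence for $P^k$ is the sequence for a point
tensored with a single representation of $\Sigma_k$.

\begin{remark}
Testing an equivariant statement on underlying spaces and on fixed sets is
a standard strategy. The closest instance we know is the criterion of
Behrens and Wilson \cite[Lemma 2.8]{BW}, which recognizes a basis for the
bigraded homology of a spectrum from its underlying spectrum and its
geometric fixed points; a cohomological version is stated in
\cite[Lemma 20]{Y}. The forgetful sequence is due to Araki and Murayama
\cite{AM}. Our Proposition~\ref{pr:negative} is a variant of the
$\rho$-localization lemma in \cite[Lemma 4.3]{M}. That lemma is for finite
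complexes, and working in negative degrees instead of localizing removes
this restriction. What we add is the observation that the invariants fit
into a forgetful sequence of their own, and the resulting induction.
\end{remark}

\subsection{Open questions}
\begin{enumerate}[(1)]
\item Our method does not compute the cohomology of finite Grassmannians,
since Lemma~\ref{le:main} fails for them. Hogle \cite{H} has treated some
families. Can a comparison of forgetful sequences reach others?
\item Dugger was motivated by the motivic characteristic classes of
quadratic bundles. We do not know whether the induction has a motivic
counterpart.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{se:background} lists the foundational facts that we assume
and describes $H^{p,q}$ for $p\leq -2$. Section~\ref{se:invariants} proves
the K\"unneth formula and the exactness of the sequence of invariants.
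The induction is carried out in Section~\ref{se:proof}.

Throughout, spaces have the equivariant homotopy type of $\Z/2$-CW
complexes, pairs are CW pairs, and products are compactly generated.
Unmarked tensor products are over $\F_2$.

\section{Background on equivariant cohomology}
\label{se:background}

We assume the following standard properties of $H^{*,*}$. See \cite{Ma}
for the general theory and \cite[Sections 2 and 3]{M} for the group
$\Z/2$.

\begin{enumerate}[(H1)]
\item For each $q$, the functor $H^{*,q}$ is a cohomology theory on pairs.
It is \textbf{additive}, that is, it takes disjoint unions to products.
Cross products are natural, associative, commutative (with no signs), and
compatible with connecting maps.
\item If $W$ is a representation of dimension $n$ with $w$ sign summands,
then the cross product with a generator of $H^{n,w}(D(W),S(W))$ is an
isomorphism
\[ H^{p-n,q-w}(X)\iso H^{p,q}(X\times D(W),X\times S(W)). \]
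\item There are natural isomorphisms $H^{p,q}(X\times\Z/2)\iso H^p(X)$ and
$H^{p,0}(X)\iso H^p(X/(\Z/2))$, and likewise for pairs.
\item The group $\M_2^{p,q}$ is $\F_2$ if $0\leq p\leq q$ or
$q+2\leq p\leq 0$, and is zero otherwise.
\end{enumerate}

Let $D$ be the unit disk in $\R_-$. It is equivariantly contractible, and
its boundary $S$ is the free orbit $\Z/2$. By (H2) and (H3), the long
exact sequence of the pair $(X\times D,X\times S)$ takes the form
\[
\cdots\to H^{p-1}(X)\to H^{p-1,q-1}(X)\to H^{p,q}(X)\to H^p(X)\to
H^{p,q-1}(X)\to\cdots .
\]
This is the \textbf{forgetful sequence}. It is natural in $X$.

We also use the usual induction over cells, in two forms.

\begin{lemma}
\label{le:cells}
Let $(X,A)$ be a pair, and let $\mathcal{O}$ be the set of orbit types
($\pt$ or $S$) occurring in $X-A$.
\begin{enumerate}[(a)]
\item A map of additive cohomology theories that is an isomorphism on each
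$O\in\mathcal{O}$ is an isomorphism on $(X,A)$.
\item If $H^{i,q}(O)=0$ for all $i\leq p$ and all $O\in\mathcal{O}$, then
$H^{p,q}(X,A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n$ be the union of $A$ and the $n$-skeleton of $X$. For an additive
theory $h$, the group $h^i(X_n,X_{n-1})$ is a product of groups
$h^{i-n}(O)$ with $O\in\mathcal{O}$. By induction on $n$, statement (a)
holds for $(X_n,A)$, and in (b) we have $H^{i,q}(X_n,A)=0$ for all
$i\leq p$. Milnor's $\lim^1$ sequence gives both statements for $(X,A)$.
\end{proof}

\begin{prop}
\label{pr:negative}
For $p\leq -2$ and all $q$ there is an isomorphism, natural in $X$,
\[ H^{p,q}(X)\iso\bigoplus_i H^i(X^{\Z/2})\tens\M_2^{p-i,q}. \]
\end{prop}

\begin{proof}
Put $F=X^{\Z/2}$. All orbits in $X-F$ are free, and
$H^{i,q}(S)=H^i(\pt)=0$ for $i<0$. By Lemma~\ref{le:cells}(b), both
$H^{p,q}(X,F)$ and $H^{p+1,q}(X,F)$ vanish. So restriction is an
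isomorphism $H^{p,q}(X)\to H^{p,q}(F)$.

Multiplication gives a map of cohomology theories
$H^{*,0}(-)\tens\M_2^{*,q}\to H^{*,q}(-)$. The source is additive, because
$\M_2^{*,q}$ is finite-dimensional by (H4). The map is an isomorphism on a
point, and so on $F$ by Lemma~\ref{le:cells}(a). Finally,
$H^{*,0}(F)=H^*(F)$ by (H3).
\end{proof}

\section{The ring of invariants}
\label{se:invariants}

The cohomology ring of $P$ is well known; see \cite[Section 6]{HK} or
\cite[Theorem 4.2]{K2}. Only its additive structure is needed here. We
include the usual argument, to make clear that it does not rest on the
freeness theorem.

\begin{lemma}
\label{le:P}
The $\M_2$-module $H^{*,*}(P)$ is free on classes $x_0,x_1,x_2,\ldots$,
where $x_n$ has bidegree $(n,\lceil n/2\rceil)$.
\end{lemma}

\begin{proof}
Let $P_n$ be the projective space of the first $n+1$ summands of $\cU$.
Then $P_n/P_{n-1}$ is the sphere of an $n$-dimensional representation with
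$\lceil n/2\rceil$ sign summands. Suppose $H^{*,*}(P_{n-1})$ is free on
$x_0,\ldots,x_{n-1}$. The connecting map of $(P_n,P_{n-1})$ sends $x_m$
into a copy of $\M_2^{m+1-n,\,\lceil m/2\rceil-\lceil n/2\rceil}$. By (H4)
this group is either zero or $\M_2^{0,0}$. In the latter case it injects
into singular cohomology, where the connecting map of
$(\RP^n,\RP^{n-1})$ is zero. So each $x_m$ extends over $P_n$, and together
with the class $x_n$ of the top cell these extensions form a basis.

The restriction maps are therefore surjective, and
$H^{*,*}(P)=\lim_n H^{*,*}(P_n)=\prod_n\M_2\,x_n$. By (H4), only finitely
many factors are nonzero in any given bidegree.
\end{proof}

Let $V\subseteq H^{*,*}(P)$ be the bigraded $\F_2$-vector space spanned by
the $x_n$.

\begin{prop}
\label{pr:kunneth}
For every pair $(X,A)$, the cross product is an isomorphism
\[
V^{\tens k}\tens H^{*,*}(X,A)\lra H^{*,*}(P^k\times X,P^k\times A).
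\]
It commutes with connecting maps and with the action of $\Sigma_k$, which
on the left permutes the factors of $V^{\tens k}$.
\end{prop}

\begin{proof}
The compatibilities hold by (H1). By iteration it is enough to prove
bijectivity for $k=1$. The source in bidegree $(p,q)$ is then
\[ \bigoplus_{n\geq 0} H^{p-n,\,q-\lceil n/2\rceil}(X,A). \]
By (H3), (H4) and Lemma~\ref{le:cells}(b), we have $H^{r,s}(X,A)=0$
whenever $r<0$ and $r-s<2$. So the summands vanish once $n$ exceeds a
bound that depends only on $(p,q)$. It follows that for each $q$ we have a
map between additive cohomology theories.

This map is an isomorphism on a point by Lemma~\ref{le:P}. It is therefore
an isomorphism on $D$, on $(D,S)$ by (H2), and on $S$ by the five lemma.
Now apply Lemma~\ref{le:cells}(a).
\end{proof}

Taking $X=\pt$ gives $H^{*,*}(P^k)\iso V^{\tens k}\tens\M_2$, which is the
K\"unneth formula used in the statement of Theorem~\ref{th:main}. Taking
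the pair $(D,S)$ gives the following.

\begin{cor}
\label{co:exact}
The $\Sigma_k$-invariants of the forgetful sequence of $P^k$ form an exact
sequence.
\end{cor}

\begin{proof}
Let $E$ be the long exact sequence of $(D,S)$, taken in all weights at
once. By Proposition~\ref{pr:kunneth}, the forgetful sequence of $P^k$ is
$V^{\tens k}\tens E$, with $\Sigma_k$ acting only on $V^{\tens k}$. Its
invariants are $(V^{\tens k})^{\Sigma_k}\tens E$, and tensoring over a
field preserves exactness.
\end{proof}

\section{Proof of the main theorem}
\label{se:proof}

Fix $k$, and abbreviate
\begin{align*}
Y^{p,q}&=H^{p,q}(\Gr_k(\cU)), & Z^{p,q}&=H^{p,q}(P^k)^{\Sigma_k},\\
Y^p_{\sing}&=H^p(\Gr_k(\cU)), & Z^p_{\sing}&=H^p(P^k)^{\Sigma_k}.
\end{align*}
All that we need to know about the Grassmannian is contained in two
statements about singular cohomology.

\begin{lemma}
\label{le:main}
For every $p\in\Z$, the map $\eta$ induces isomorphisms
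\begin{enumerate}[(a)]
\item $Y^p_{\sing}\to Z^p_{\sing}$, and
\item $H^p\bigl(\Gr_k(\cU)^{\Z/2}\bigr)\to
H^p\bigl((P^k)^{\Z/2}\bigr)^{\Sigma_k}$.
\end{enumerate}
\end{lemma}

We give the induction first, and prove the lemma afterwards.

\begin{prop}
\label{pr:induction}
The map $\eta^*\colon Y^{p,q}\to Z^{p,q}$ is bijective for all $p,q\in\Z$.
\end{prop}

\begin{proof}
Suppose $p\leq -2$. Apply the naturality in Proposition~\ref{pr:negative}
to $\eta$ and to the permutations of $P^k$. This identifies
$Y^{p,q}\to Z^{p,q}$ with the map
\[
\bigoplus_i H^i\bigl(\Gr_k(\cU)^{\Z/2}\bigr)\tens\M_2^{p-i,q}\lra
\bigoplus_i H^i\bigl((P^k)^{\Z/2}\bigr)^{\Sigma_k}\tens\M_2^{p-i,q}
\]
induced by $\eta$, which is bijective by Lemma~\ref{le:main}(b).

Now fix $p$, and assume the result in topological degree $p-1$ for all
weights. For each $q$ the forgetful sequences give a commutative diagram
\[
\xymatrix{
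Y^{p-1}_{\sing}\ar[r]\ar[d]_{\iso} & Y^{p-1,q-1}\ar[r]\ar[d]_{\iso} &
Y^{p,q}\ar[r]\ar[d] & Y^p_{\sing}\ar[r]\ar[d]_{\iso} & Y^{p,q-1}\ar[d]\\
Z^{p-1}_{\sing}\ar[r] & Z^{p-1,q-1}\ar[r] & Z^{p,q}\ar[r] &
Z^p_{\sing}\ar[r] & Z^{p,q-1}.
}
\]
The top row is exact, and so is the bottom row by
Corollary~\ref{co:exact}. The first and fourth vertical maps are bijective
by Lemma~\ref{le:main}(a), and the second is bijective by induction.

The injectivity half of the five lemma involves only the first four
columns, and it shows that the middle map is injective. This holds for
every $q$, so the fifth vertical map is injective as well. The
surjectivity half of the five lemma now shows that the middle map is
surjective.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:main}]
We use the classical theorem \cite[Section 7]{MS} that, for each $m\geq0$,
the direct-sum map $\eta_m\colon(\RP^\infty)^m\to\Gr_m(\R^\infty)$ induces
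an isomorphism
\[ H^*(\Gr_m(\R^\infty))\iso\F_2[t_1,\ldots,t_m]^{\Sigma_m}. \]
Part (a) is the case $m=k$.

For (b), let $\cU_+$ and $\cU_-$ be the eigenspaces of the involution on
$\cU$. Both are copies of $\R^\infty$. An invariant subspace is the sum of
its intersections with $\cU_+$ and $\cU_-$, and so
\[
\Gr_k(\cU)^{\Z/2}=\coprod_{i=0}^k G_i,
\qquad\text{where } G_i=\Gr_i(\cU_+)\times\Gr_{k-i}(\cU_-).
\]
In particular $P^{\Z/2}=P_+\amalg P_-$, with $P_\pm=\Gr_1(\cU_\pm)$.
The group $\Sigma_k$ permutes the $2^k$ components of $(P^k)^{\Z/2}$. The
orbits are represented by the components $C_i=P_+^i\times P_-^{k-i}$ for
$0\leq i\leq k$, and the stabilizer of $C_i$ is
$\Sigma_i\times\Sigma_{k-i}$. Restriction to these components therefore
gives an isomorphism
\[
H^*\bigl((P^k)^{\Z/2}\bigr)^{\Sigma_k}\iso
\bigoplus_{i=0}^k H^*(C_i)^{\Sigma_i\times\Sigma_{k-i}}.
\]

Over $C_i$, the $+1$ eigenbundle of the sum of the tautological line
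bundles is the sum of the first $i$ of them, and the $-1$ eigenbundle is
the sum of the others. Thus $\eta$ carries $C_i$ into $G_i$ by a map
homotopic to $\eta_i\times\eta_{k-i}$. By the classical theorem and the
ordinary K\"unneth formula, this map takes $H^*(G_i)$ isomorphically onto
\[
\F_2[t_1,\ldots,t_i]^{\Sigma_i}\tens
\F_2[t_{i+1},\ldots,t_k]^{\Sigma_{k-i}}
=H^*(C_i)^{\Sigma_i\times\Sigma_{k-i}}.
\]
Summing over $i$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{co:basis}]
The map $\eta^*$ is a homomorphism of bigraded $\M_2$-algebras, and it is
bijective by Proposition~\ref{pr:induction}. This proves the theorem. By
Proposition~\ref{pr:kunneth} its target is
$(V^{\tens k})^{\Sigma_k}\tens\M_2$. The group $\Sigma_k$ permutes the
basis $\{x_{j_1}\tens\cdots\tens x_{j_k}\}$ of $V^{\tens k}$, so the orbit
sums form a basis of $(V^{\tens k})^{\Sigma_k}$. These are indexed by the
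sequences $j_1\geq\cdots\geq j_k\geq 0$, and they have the bidegrees
stated in the corollary.
\end{proof}

\end{document}
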